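\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\de}{\mathfrak d}
\newcommand{\La}{\Lambda}
\newcommand{\im}{\imath}
\newcommand{\jm}{\jmath}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\tf}{\tilde f}
\newcommand{\te}{\tilde e}
\newcommand{\hI}{\widehat I}
\newcommand{\hR}{\widehat R}
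\newcommand{\hM}{\widehat M}
\newcommand{\hX}{\widehat X}
\newcommand{\hc}{\widehat c}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\hconv}{\mathbin{\nabla}}
\newcommand{\Conv}{\mathop{\mbox{\Large$\circ$}}\limits}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Folding of $\La$-invariants]{Folding of $\La$-invariants for
arbitrary simple modules over quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oh proved that the $\La$- and $\de$-invariants of two box modules in a
category $\mathscr C_w$ can be computed on a simply-laced cover. We
extend this folding formula to pairs consisting of an affreal module and
an arbitrary simple module, in every symmetrizable type. For arbitrary
base fields and parameters, the formula holds whenever the unfolded
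module is again affreal, which is the case for all determinantial
modules. Over an algebraically closed field in which the symmetrizer is
invertible, every affreal module has a real lift to a cover determined by
the parameters, and no further hypothesis is needed. The main tool is a
formula for $\La(A,B)$ in terms of the string datum of $A$ and the
character of $B$, valid when either module is affreal.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The finite-dimensional graded modules over a quiver Hecke algebra $R$
categorify a quantum unipotent coordinate ring \cite{KL1,KL2,R08}, and
the simple ones form the crystal $B(\infty)$ \cite{LV11}. The convolution
product of two simple modules is studied through the degree $\La(M,X)$ of
the $R$-matrix $M\circ X\to X\circ M$ and through
\[
\de(M,X)=\tfrac12\bigl(\La(M,X)+\La(X,M)\bigr).
\]
These invariants are defined as soon as one of the two modules is
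\emph{affreal}, that is, real and admitting an affinization. In that case
$M\circ X$ is simple exactly when $\de(M,X)=0$
\cite{KKKO18,KP18,KKOP21}.

\smallskip

Much more is known in symmetric type than in general, so one would like
to reduce the computation of $\La$ to that case. Let $\pi\colon\hI\to I$
be an admissible folding of a symmetric Cartan datum, with fibers $I_i$
and symmetrizer $(d_i)_{i\in I}$, so that $m=d_i|I_i|$ does not depend on
$i$. Let $\hR$ and $R$ be quiver Hecke algebras for the two data. Oh
\cite[Theorem~3.15 and Corollary~3.17]{Oh26} proved that
\begin{equation}\label{eq:Oh}
\La(N,M)=d_i\sum_{\im\in I_i}\La(N_\im,M_\jm)\qquad(\jm\in I_j),
\end{equation}
together with the formula in the opposite order. Here $N$ and $M$ are the
determinantial modules of two boxes, of colors $i$ and $j$, in reduced
words of the same Weyl group element $w$, and $N_\im$, $M_\jm$ are their
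lifts. His proof uses Cao's tropical invariant \cite{Cao23} and the
folding of box seeds \cite{JO26}, and so requires both modules to occur
in box seeds of $\mathscr C_w$. He deduced a formula for
Kirillov--Reshetikhin modules in finite type. Bi \cite{Bi26} has since
extended that application to all symmetrizable types, and has computed
$\de$ for any two boxes of one reduced word. All these results concern
pairs of box modules.

\smallskip

We show that folding holds far beyond box modules. Kashiwara's
similarity of crystals \cite{Kas96}, which replaces $\tf_i$ by
$\prod_{\im\in I_i}\tf_\im^{\,d_i}$, attaches a simple $\hR$-module $\hX$
to every simple $R$-module $X$. Our first main result
(Theorem~\ref{thm:folding}) states that, if $M$ and $\hM$ are affreal,
then
\begin{equation}\label{eq:intro-fold}
\La(\hM,\hX)=m\,\La(M,X),\qquad \La(\hX,\hM)=m\,\La(X,M)
\end{equation}
for \emph{every} simple module $X$. The module $X$ need not be real,
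admit an affinization, or lie in any $\mathscr C_w$, and $M$ need not be
a cluster monomial. The base fields and parameters of $R$ and $\hR$ are
arbitrary and unrelated. Every determinantial module $M$ satisfies the
hypothesis, and \eqref{eq:Oh} follows as a special case
(Corollary~\ref{cor:det}).

\smallskip

Our second main result removes the hypothesis on $\hM$ when the cover is
the one determined by $R$. Suppose that the base field $\kk$ is
algebraically closed and that the $d_i$ are invertible in it. The
parameters of $R$ define a symmetric quiver Hecke algebra with vertex set
$I\times\kk^\times$, Webster's \emph{unfurling} \cite{Web}. We prove that
every affreal $M$ has a real simple lift $\tM$ to this algebra, which
computes $\La(M,X)$ and $\La(X,M)$ for all simple $X$
(Theorem~\ref{thm:lift}). For \emph{any} two affreal modules we obtain
\[
\La(N,M)=\sum_{\lambda\in\kk^\times}\La(\lambda\tN,\tM),
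\]
where $\lambda\tN$ is the translate of $\tN$ by $\lambda$. It also
follows that, for the foldings
\begin{equation}\label{eq:finite}
A_{2n-1}\to C_n,\qquad D_{n+1}\to B_n,\qquad E_6\to F_4,\qquad D_4\to G_2
\end{equation}
over such a field, \eqref{eq:intro-fold} holds for every affreal $M$ and
every simple $X$ (Corollary~\ref{cor:finite}).

\smallskip

Both results rest on a character formula. Fix a sequence
$(j_1,j_2,\dots)$ in which each element of $I$ occurs infinitely often.
Let $A$ and $B$ be simple modules, at least one of which is affreal, and
let $(a_k)$ be the string datum of $A$ along this sequence. Then
\begin{equation}\label{eq:intro-char}
\La(A,B)=\max\Bigl\{\sum_{k,l}\sgn(k-l)(\alpha_{j_k},\alpha_{j_l})\,a_kb_l
\Bigm| e\bigl(j_1^{b_1}j_2^{b_2}\cdots\bigr)B\ne0\Bigr\}
\end{equation}
(Theorem~\ref{thm:char}). When $A$ is affreal, this is an analogue for
characters of the maximum formula of Kashiwara--Kim--Oh--Park for Laurent
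expansions, quoted in \cite[Theorem~3.12]{Oh26}; see also
\cite{Cao23,CFM26} and the trail formula of \cite{Bi26}. Folding requires
two further facts: the formula persists when only $B$ is affreal, and the
top terms of distinct simple modules do not cancel. These parallel the
reciprocity and the valuative independence of theta functions
\cite{CMMM}. Our proofs use no cluster structure.

\smallskip

One point is not settled here. For unrelated choices of $R$ and $\hR$, we
do not prove that $\hM$ is affreal whenever $M$ is. This is why
Theorem~\ref{thm:folding} assumes it.

\subsection*{Organization}
Section~\ref{sec:prelim} collects the facts about characters and
$R$-matrices that we use. Section~\ref{sec:char} proves
\eqref{eq:intro-char}, and Section~\ref{sec:fold} proves
\eqref{eq:intro-fold}. Section~\ref{sec:lift} constructs lifts of affreal
modules.

\subsection*{Convention}
\begin{itemize}
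\item The grading shift is $(qM)_n=M_{n-1}$. Simple modules are
considered up to shift, except where shifts are displayed.
\item Integer sequences are ordered lexicographically, the first entry
being the most significant.
\end{itemize}

\section{Characters, string data and $R$-matrices}\label{sec:prelim}

This section fixes notation and recalls known results. Let
$(c_{i,j})_{i,j\in I}$ be a generalized Cartan matrix on a finite set
$I$, and let $d_i\in\Z_{>0}$ be such that
$(\alpha_i,\alpha_j)=d_ic_{i,j}$ is symmetric. Let
$R=\bigoplus_\beta R(\beta)$ be an associated quiver Hecke algebra over a
field $\kk$, with generators $e(\nu),x_k,\tau_k$ and parameters
$Q_{i,j}(u,v)$. For $i\ne j$, the polynomial $Q_{i,j}(u,v)$ is a
combination of monomials $u^rv^s$ with $rd_i+sd_j=-d_ic_{i,j}$, in which
$u^{-c_{i,j}}$ and $v^{-c_{j,i}}$ have nonzero coefficients.

\subsection{Characters and string data}
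The results in this subsection are from \cite{KL1,KL2,LV11}. Let $U$ be
the $\Q$-algebra generated by $\theta_i$ $(i\in I)$ subject to the Serre
relations, and let $U_\Z$ be the subring generated by the divided powers
$\theta_i^{(n)}$. Let $K$ be the Grothendieck ring of $R\gmod$ at $q=1$,
tensored with $\Q$. The rule
\[
[X](\theta_{\nu_1}\cdots\theta_{\nu_n})=\dim e(\nu)X
\]
identifies $K$ with the graded dual of $U$. The product is the shuffle
product, and classes of modules take integer values on $U_\Z$.

Let $E_i$ be the restriction functor that removes a first letter $i$, let
$E_i^{(n)}$ be its divided powers, and set
$\varepsilon_i(X)=\max\{n\mid E_i^nX\ne0\}$. The corresponding operators
$\te_i,\tf_i$ make the set of simple modules into the crystal
$B(\infty)$. If $X$ is self-dual and simple and $n=\varepsilon_i(X)$,
then $\te_i^{\max}X=E_i^{(n)}X$ is self-dual and simple, and
\[
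e(n\alpha_i,*)X\simeq L(i^n)\boxtimes E_i^{(n)}X .
\]
Here $L(i^n)$ is the self-dual simple module over the nil-Hecke algebra
$R(n\alpha_i)$. We write $X^*$ for the twist of $X$ by the automorphism
that reverses words. It satisfies $(X\circ Y)^*\simeq Y^*\circ X^*$ and
induces the Kashiwara involution on $B(\infty)$.

Fix a sequence $(j_k)_{k\ge1}$ in $I$ containing each element infinitely
often. Bold letters $\ba=(a_k)_{k\ge1}$ denote finitely supported
sequences in $\Z_{\ge0}$, and $e(\ba)$ is the idempotent of the word
$j_1^{a_1}j_2^{a_2}\cdots$. For $f\in K$, set
\[
\chi(f)=\sum_{\ba}
f\bigl(\theta_{j_1}^{(a_1)}\theta_{j_2}^{(a_2)}\cdots\bigr)\,
t_1^{a_1}t_2^{a_2}\cdots ,
\]
and let $\supp f$ be the set of exponents of this formal series. The map
$\chi$, the classical Feigin map, is an injective ring homomorphism. For
a module $X$ we write
$\supp X=\supp[X]=\{\ba\mid e(\ba)X\neq0\}$.

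The \emph{string datum} $\str X=(a_k)$ of a simple module $X$ is given by
\[
a_k=\varepsilon_{j_k}\bigl(\te_{j_{k-1}}^{\max}\cdots\te_{j_1}^{\max}X\bigr).
\]
It determines $X$, it is the largest element of $\supp X$, and its
coefficient in $\chi([X])$ is $1$.

\subsection{The Mackey filtration}
Define
\begin{align*}
\langle\ba,\bb\rangle&=\sum_kd_{j_k}a_kb_k
+\sum_{k>l}(\alpha_{j_k},\alpha_{j_l})a_kb_l,\\
\omega(\ba,\bb)&=\langle\ba,\bb\rangle-\langle\bb,\ba\rangle
=\sum_{k,l}\sgn(k-l)(\alpha_{j_k},\alpha_{j_l})a_kb_l .
\end{align*}
If $\beta=\sum a_k\alpha_{j_k}$ and $\gamma=\sum b_k\alpha_{j_k}$, then
$\langle\ba,\bb\rangle+\langle\bb,\ba\rangle=(\beta,\gamma)$. Let
$[n]_i!$ be the symmetric quantum factorial in $q^{d_i}$, and set
$[\ba]!=\prod_k[a_k]_{j_k}!$.

Let $A$ and $B$ be graded modules. By the Mackey theorem
\cite[Section~2.6]{KL1}, the $\bigotimes_kR(n_k\alpha_{j_k})$-module
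$e(\bn)(A\circ B)$ has a filtration whose layers are indexed by the
decompositions $\bn=\ba+\bb$. The layer $(\ba,\bb)$ is spanned by the
shuffles that put $a_k$ letters of $A$ and $b_k$ letters of $B$ into the
$k$-th block. It is induced from $e(\ba)A\otimes e(\bb)B$, and as a
graded space it is
\begin{equation}\label{eq:layer}
q^{-\langle\ba,\bb\rangle}\,\frac{[\bn]!}{[\ba]!\,[\bb]!}\;
e(\ba)A\otimes e(\bb)B .
\end{equation}
Layers with larger $\ba$ lie lower in the filtration, because decreasing
a shuffle in the Bruhat order moves letters of $A$ to the left.

\subsection{Affreal modules}
An \emph{affinization} of a simple module $M$ is a graded module
$\mathsf M$ with an endomorphism $z$ of positive degree such that
$\mathsf M$ is free of finite rank over $\kk[z]$,
$\mathsf M/z\mathsf M\simeq M$, and none of the central elements
$\sum_\nu\bigl(\prod_{\nu_k=i}x_k\bigr)e(\nu)$ kills $\mathsf M$. These
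elements then act by nonzero monomials in $z$. Hence every $x_k$ is
invertible on $\mathsf M[z^{-1}]$.

Let $M$ be affreal with affinization $\mathsf M$, let $X$ be simple, and
let $(A,B)$ be either $(M,X)$ or $(X,M)$. We use the following facts from
\cite[Section~2]{KP18} and \cite[Section~3]{KKOP21}; the symmetric case
is in \cite{KKKO15,KKKO18}.
\begin{enumerate}[(R1)]
\item The homomorphisms $A\circ B\to B\circ A$ are the multiples of one
nonzero map $\mathbf r_{A,B}$, of degree $\La(A,B)$. Its image is simple
and is the head $A\hconv B$ of $A\circ B$. We have $\de(A,B)\ge0$, with
equality if and only if $A\circ B$ is simple.
\item Let $(\mathsf A,\mathsf B)$ be $(\mathsf M,X)$ or $(X,\mathsf M)$,
respectively. Then $\mathbf r_{A,B}$ is the reduction modulo $z$ of a
homogeneous $\kk[z]$-linear homomorphism
$\mathsf A\circ\mathsf B\to\mathsf B\circ\mathsf A$ that is invertible
over $\kk(z)$.
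\item If $A$ and $B$ are self-dual, of weights $-\beta$ and $-\gamma$,
then $q^hA\hconv B$ is self-dual for $2h=\La(A,B)+(\beta,\gamma)$.
\item Every power $M^{\circ n}$ is affreal, and replacing $M$ by
$M^{\circ n}$ multiplies $\La(M,X)$ and $\La(X,M)$ by $n$. The functions
$\La(M,-)$ and $\La(-,M)$ are additive on simple convolution products.
\end{enumerate}
Reversal preserves affreal modules, and $\La(A,B)=\La(B^*,A^*)$.

The next lemma is due to Kang--Kashiwara--Kim--Oh \cite{KKKO15}. We
recall the argument to make clear that $R$ need not be symmetric.

\begin{lemma}\label{lem:inj}
If $M$ is affreal, then $X\mapsto M\hconv X$ is injective on simple
modules.
\end{lemma}

\begin{proof}
Forget the gradings, and suppose that
$L\simeq M\hconv X_1\simeq M\hconv X_2$ with $X_1\not\simeq X_2$. We have
surjections $p_a\colon M\circ X_a\to L$ and injections
$u_a\colon L\to X_a\circ M$. By (R1), the two maps
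$(p_a\circ M)(M\circ u_a)\colon M\circ L\to L\circ M$ satisfy a linear
relation, with coefficients $(\lambda_1,\lambda_2)\neq0$. Set
$Z=X_1\oplus X_2$, $u=(u_1,u_2)$ and $p=\lambda_1p_1+\lambda_2p_2$. Then
$M\circ u(L)\subset(\ker p)\circ M$ in $M\circ Z\circ M$. By
\cite[Lemma~3.1]{KKKO15}, which holds for every quiver Hecke algebra,
such an inclusion gives a submodule $Z'\subset Z$ with
$u(L)\subset Z'\circ M$ and $M\circ Z'\subset\ker p$. The first inclusion
forces $Z'=Z$. The second then gives $p=0$, a contradiction.
\end{proof}

\section{A character formula for the $\La$-invariant}\label{sec:char}

For a simple module $A$ and $0\ne f\in K$, set
\[
v_A(f)=\max\{\omega(\str A,\bb)\mid\bb\in\supp f\}.
\]
In this section we prove that $\La(A,B)=v_A([B])$. We first prove it up
to an error bounded in terms of $B$ alone. We then remove the error by
multiplying $\str A$ by a large integer.

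\subsection{Two estimates}
In this subsection $A$ and $B$ are simple modules, at least one of which
is affreal, and $\ba=\str A$.

\begin{proposition}\label{prop:lower}
Let $\bb\in\supp B$.
\begin{enumerate}[{\rm(i)}]
\item We have $\La(A,B)\ge\omega(\ba,\bb)$.
\item If equality holds, then $\ba+\bb\in\supp(A\hconv B)$.
\item If $A=B$ and $\bb\ne\ba$, then $\omega(\ba,\bb)<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathsf R\colon\mathsf A\circ\mathsf B\to\mathsf B\circ\mathsf A$ be
as in (R2), and put $\bn=\ba+\bb$. Since $\ba$ is the largest element of
$\supp A$, the layer $(\ba,\bb)$ of $e(\bn)(\mathsf A\circ\mathsf B)$ is
a submodule $V$. For the same reason, the layer $(\bb,\ba)$ of
$e(\bn)(\mathsf B\circ\mathsf A)$ is a quotient $V'$. Thus $\mathsf R$
induces a $\kk[z]$-linear map $T\colon V\to V'$ of degree $\La(A,B)$.

Extend scalars to an algebraic closure of $\kk(z)$. The generators $x_l$
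are invertible on one of $\mathsf A,\mathsf B$ and nilpotent on the
other. On any layer, the number of nonzero eigenvalues in the $k$-th
block is therefore the number of letters that the affinization
contributes to that block. Hence the center of
$\bigotimes_kR(n_k\alpha_{j_k})$ separates the layers on each side, and
$V$ and $V'$ correspond to the same numbers. As $\mathsf R$ is invertible
over $\kk(z)$, so is $T$.

By \eqref{eq:layer}, there is a nonzero graded free $\kk[z]$-module $W$
with $V\simeq q^{-\langle\ba,\bb\rangle}W$ and
$V'\simeq q^{-\langle\bb,\ba\rangle}W$. So $\det T$ is a nonzero
homogeneous element of $\kk[z]$, of degree
\[
(\operatorname{rank}W)\bigl(\La(A,B)-\omega(\ba,\bb)\bigr).
\]
This proves (i). If equality holds, then $T$ is invertible modulo $z$.
Thus $\mathbf r_{A,B}$ does not vanish on $e(\bn)(A\circ B)$, which
gives (ii).

If $A=B$, then $\mathbf r_{A,A}$ is a scalar and $\La(A,A)=0$. For
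$\bb\ne\ba$, the reductions of $V$ and $V'$ are different layers of the
same filtration. So $T$ vanishes modulo $z$, and the inequality in (i) is
strict.
\end{proof}

Let $n_B$ be the largest degree occurring in the self-dual shift of $B$.

\begin{proposition}\label{prop:upper}
The sequence $\bb=\str(A\hconv B)-\ba$ belongs to $\supp B$, and
\[
\La(A,B)\le\omega(\ba,\bb)+2n_B .
\]
\end{proposition}

\begin{proof}
We begin with a reduction step. Let $P$ and $S$ be self-dual simple
modules, let $Z\in R\gmod$, and let $\psi\colon q^hP\circ Z\to S$ be a
surjection of degree $0$. Fix $i\in I$, and set
\[
a=\varepsilon_i(P),\quad n=\varepsilon_i(S),\quad b=n-a,\quad
P'=E_i^{(a)}P,\quad S'=E_i^{(n)}S .
\]
Let $-\beta'$ be the weight of $P'$. We claim that $b\ge0$ and that there
is a surjection of degree $0$
\begin{equation}\label{eq:step}
q^{h-r}P'\circ E_i^{(b)}Z\longrightarrow S',
\qquad r=d_iab+b(\alpha_i,\beta').
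\end{equation}

Let $N\simeq L(i^a)\boxtimes(P'\circ Z)$ be the lowest Mackey layer of
$e(a\alpha_i,*)(P\circ Z)$. It contains $e(a\alpha_i,*)P\otimes Z$, which
generates $P\circ Z$. Hence $\psi(N)\ne0$, so that $b\ge0$ and $S$ is a
quotient of the module induced from $\psi(N)$. By the shuffle lemma,
$e(n\alpha_i,*)\psi(N)\neq0$.

Now $e(n\alpha_i,*)N$ lies in the lowest Mackey layer $V$ of
$e(n\alpha_i,*)(P\circ Z)$, in which $P$ contributes $a$ letters to the
first block. So $\psi$ maps $q^hV$ onto the simple module
$L(i^n)\boxtimes S'$. As a module over the algebra of the second block,
$V$ is isomorphic to $q^{-r}[n]_i!\,\bigl(P'\circ E_i^{(b)}Z\bigr)$. The
algebra $R(n\alpha_i)$ is a matrix algebra of graded size $[n]_i!$ over
its center. Applying a primitive idempotent, and cancelling $[n]_i!$ by
the Krull--Schmidt theorem, we obtain \eqref{eq:step}.

Take $A$ and $B$ self-dual, and let $h$ be as in (R3). Start with the
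surjection of $q^hA\circ B$ onto its head, and apply \eqref{eq:step}
successively for $i=j_1,j_2,\dots$. The successive values of $(a,b)$ are
$(a_k,b_k)$, and the values of $r$ add up to $\langle\ba,\bb\rangle$.
After finitely many steps we reach a surjection of graded vector spaces
\[
q^{h-\langle\ba,\bb\rangle}B'\longrightarrow\kk,\qquad
B'=\cdots E_{j_2}^{(b_2)}E_{j_1}^{(b_1)}B .
\]
Since $e(\bb)B\simeq[\bb]!\,B'$, we get $\bb\in\supp B$ and
$|h-\langle\ba,\bb\rangle|\le n_B$. Finally,
$\La(A,B)-\omega(\ba,\bb)=2\bigl(h-\langle\ba,\bb\rangle\bigr)$.
\end{proof}

\subsection{An affreal first argument}
For a combination $f$ of simple classes with coefficients in $\F_p$, we
define $\supp f$ and $v_A(f)$ using the reduction of $\chi$ modulo $p$.

\begin{proposition}\label{prop:indep}
Let $M$ be affreal. For every nonzero combination $f=\sum_Xf_X[X]\in K$
of simple classes,
\begin{equation}\label{eq:indep}
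v_M(f)=\max\{\La(M,X)\mid f_X\neq0\}.
\end{equation}
In each fixed weight, the same formula holds with coefficients in $\F_p$
for all but finitely many primes $p$.
\end{proposition}

\begin{proof}
Put $\ba=\str M$. Order the sequences $\bb$ first by $\omega(\ba,\bb)$
and then lexicographically, and call this the $M$-order.

Let $X$ be simple and let $n>2n_X$. By Proposition~\ref{prop:upper} for
$(M^{\circ n},X)$, the sequence
\begin{equation}\label{eq:mu}
\mu(X)=\str(M^{\circ n}\hconv X)-n\ba
\end{equation}
lies in $\supp X$, and $n\La(M,X)\le n\,\omega(\ba,\mu(X))+2n_X$. Since
$\La$ and $\omega$ are integers, $\La(M,X)\le\omega(\ba,\mu(X))$.
Proposition~\ref{prop:lower}\,(i) now gives
\[
\La(M,X)=\omega(\ba,\mu(X))=v_M([X]).
\]
If $\bb\in\supp X$ also attains this maximum, then
$n\ba+\bb\in\supp(M^{\circ n}\hconv X)$ by
Proposition~\ref{prop:lower}\,(ii), and hence $\bb\le\mu(X)$. So $\mu(X)$
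is the largest element of $\supp X$ in the $M$-order. In particular it
does not depend on $n$.

By \eqref{eq:mu} and Lemma~\ref{lem:inj}, the map $\mu$ is injective.
Therefore the largest element of $\supp f$ in the $M$-order is the
largest $\mu(X)$ with $f_X\neq0$, which proves \eqref{eq:indep}. The
argument works over $\F_p$ if, for each simple $X$ of the given weight,
$p$ does not divide the coefficient of $\chi([X])$ at $\mu(X)$.
\end{proof}

\subsection{An affreal second argument}
For a non-real module $X$, the convolution powers are not simple. We use
instead the composition factor $X^{[p]}$ of $X^{\circ p}$ with
\[
\str X^{[p]}=p\str X .
\]
It exists because $p\str X$ is the largest element of
$\supp X^{\circ p}$. We return from $X^{[p]}$ to $X$ by Lusztig's
splitting $\theta_i\mapsto\theta_i^{(p)}$ of the Frobenius map
\cite[Chapter~35]{Lus93} (see also \cite{KuLi}). The form we need has a
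short proof.

\begin{lemma}\label{lem:frob}
Fix $\gamma$, and let $p$ be a sufficiently large prime. For each
$Y\in R(p\gamma)\gmod$ there is a unique $\F_p$-combination $\Psi(Y)$ of
classes of simple $R(\gamma)$-modules such that
\begin{equation}\label{eq:Psi}
\Psi(Y)(\theta_{\nu_1}\cdots\theta_{\nu_n})\equiv
[Y]\bigl(\theta_{\nu_1}^{(p)}\cdots\theta_{\nu_n}^{(p)}\bigr)\pmod p
\end{equation}
for all words $\nu$ of weight $\gamma$. We have $\Psi(Y^*)=\Psi(Y)^*$.
The coefficient of $\chi(\Psi(Y))$ at $\bb$ is the reduction of the
coefficient of $\chi([Y])$ at $p\bb$.
\end{lemma}

\begin{proof}
For large $p$, the simple classes reduce to a basis of the space of
$\F_p$-valued functions on words of weight $\gamma$ that satisfy the
Serre relations, because the corresponding statement holds over $\Q$. We
also have $(\theta_i^{(p)})^r\equiv r!\,\theta_i^{(rp)}$ modulo $pU_\Z$.
Existence and uniqueness thus follow once we show, for $i\ne j$ and
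$c=-c_{i,j}$, that
\begin{equation}\label{eq:serre}
\sum_{r=0}^{c+1}(-1)^r\,\theta_i^{(rp)}\theta_j^{(p)}
\theta_i^{((c+1-r)p)}\in pU_\Z .
\end{equation}
Set $g(u)=\sum_ru^r\theta_i^{(r)}$. By the Serre relation,
$g(u)\theta_jg(-u)$ is a polynomial in $u$ of degree at most $c$. Hence
$G(u)=g(u)\theta_j^{(p)}g(-u)\in U_\Z[u]$ has degree at most $cp$.
Consider the homogeneous part of degree $(c+1)p$ of
\[
g(u)\,\theta_j^{(p)}\,g(v)=G(u)\,g(u+v).
\]
It is divisible by $(u+v)^p$, and so by $u^p+v^p$ modulo $p$. This
remains true if we keep only the monomials in $u^p$ and $v^p$.
Substituting $u^p=-1$ and $v^p=1$ gives \eqref{eq:serre}.

The last two assertions follow from \eqref{eq:Psi} and the congruence
for $(\theta_i^{(p)})^r$, provided that $p$ exceeds the height of
$\gamma$.
\end{proof}

\begin{theorem}\label{thm:char}
Let $A$ and $B$ be simple modules, at least one of which is affreal. Then
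\[
\La(A,B)=\max\{\omega(\str A,\bb)\mid e(\bb)B\ne0\}.
\]
\end{theorem}

\begin{proof}
If $A$ is affreal, this is Proposition~\ref{prop:indep}. Suppose that $B$
is affreal. Let $p$ be a large prime and put $Y=A^{[p]}$. By
Lemma~\ref{lem:frob}, the largest element of $\supp\Psi(Y)$ is $\str A$.
So $[A]$ occurs in $\Psi(Y)$, and $[A^*]$ occurs in $\Psi(Y^*)$. Apply
Proposition~\ref{prop:indep} to $B^*$, first over $\F_p$ and then over
$\Q$. Since $p\supp\Psi(Y^*)\subset\supp Y^*$, we obtain
\[
\La(A,B)=\La(B^*,A^*)\le v_{B^*}(\Psi(Y^*))
\le\tfrac1p\,v_{B^*}([Y^*])=\tfrac1p\,\La(Y,B).
\]
By Proposition~\ref{prop:upper}, the right-hand side is at most
$v_A([B])+2n_B/p$. Taking $p>2n_B$ gives $\La(A,B)\le v_A([B])$. The
opposite inequality is Proposition~\ref{prop:lower}\,(i).
\end{proof}

\begin{example}\label{ex:A22}
Consider type $A_2^{(2)}$, with $I=\{0,1\}$, $(d_0,d_1)=(4,1)$ and
$(\alpha_0,\alpha_1)=-4$. Let $M=L(01)$ and $X=L(101)$ be the
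one-dimensional modules with the indicated words. The module
$M=M(s_0s_1\varpi_1,\varpi_1)$ is determinantial, hence affreal. The
weight of $X$ is $-\delta$, where $\delta=\alpha_0+2\alpha_1$ is the null
root, so $X$ lies in no $\mathscr C_w$.

Take $(j_k)=(1,0,1,0,\dots)$, and let $\mathbf e_l$ be the unit
sequences. Then $\str X=\mathbf e_1+\mathbf e_2+\mathbf e_3$ and
$\str M=\mathbf e_2+\mathbf e_3$, and we find
\[
\begin{array}{c|ccccc}
l&1&2&3&4,6,\dots&5,7,\dots\\\hline
\omega(\str X,\mathbf e_l)&-2&0&2&0&0\\
\omega(\str M,\mathbf e_l)&-2&-4&4&-4&2
\end{array}
\]
Proposition~\ref{prop:lower}\,(iii), with
$\bb=\mathbf e_5+\mathbf e_6+\mathbf e_7$, shows that $X$ is not affreal.
Theorem~\ref{thm:char} gives $\La(X,M)=2$, attained at
$\mathbf e_2+\mathbf e_3$, and $\La(M,X)=2$, attained at
$\mathbf e_3+\mathbf e_4+\mathbf e_5$. Thus $\de(M,X)=2$.
\end{example}

\section{Folding of $\La$- and $\de$-invariants}\label{sec:fold}

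We now compare the formula of Theorem~\ref{thm:char} for a Cartan datum
and for a symmetric cover. Infinite covers are allowed, since they are
needed in Section~\ref{sec:lift}.

\subsection{Covers and folding of characters}

\begin{definition}
A \emph{cover} of $(c_{i,j})$ consists of a symmetric generalized Cartan
matrix $(\hc_{\im,\jm})_{\im,\jm\in\hI}$ with locally finite Dynkin graph
and a surjection $\pi\colon\hI\to I$. We require that distinct vertices
of a fiber $I_i=\pi^{-1}(i)$ be nonadjacent, and that
\begin{equation}\label{eq:cover}
\sum_{\im\in I_i}\hc_{\im,\jm}=c_{i,j}\qquad(i,j\in I,\ \jm\in I_j).
\end{equation}
The cover has \emph{degree $m$} if $d_i|I_i|=m<\infty$ for all $i$.
\end{definition}

An \emph{admissible folding} is a cover of finite degree whose fibers are
the orbits of a group of diagram automorphisms. Fix a cover and a quiver
Hecke algebra $\hR$ for it, with
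$(\alpha_\im,\alpha_\jm)=\hc_{\im,\jm}$, over any field.

An $\hR$-module of finite dimension involves only finitely many vertices.
We may therefore apply Section~\ref{sec:char} to a large finite subset
$J\subset\hI$, replacing each entry $j_k$ by the block $I_{j_k}\cap J$ in
some order. Sequences upstairs are then indexed by pairs $(k,\im)$ with
$\im\in I_{j_k}$. The vertices of a block are nonadjacent, so $\chi$,
$\str$ and the skew form $\widehat\omega$ depend neither on $J$ nor on
the orders chosen. Define
\[
(\iota\ba)_{k,\im}=d_{j_k}a_k,\qquad
(\pi\bb)_k=\sum_{\im\in I_{j_k}}b_{k,\im}.
\]
By \eqref{eq:cover}, for finitely supported $\bb$ we have
\begin{equation}\label{eq:adj}
\widehat\omega(\iota\ba,\bb)=\omega(\ba,\pi\bb).
\end{equation}
The left-hand side involves only the entries of $\iota\ba$ at vertices
equal or adjacent to a vertex occurring in $\bb$.

For an $\hR$-module $Y$, let $\phi[Y]$ be the function
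\[
\nu\longmapsto\sum_{\pi(\widehat\nu)=\nu}\dim e(\widehat\nu)Y
\]
on words in $I$. The $\theta_\im$ in one fiber commute, so
\eqref{eq:cover} shows that the sums $\sum_{\im\in I_i\cap J}\theta_\im$
satisfy the Serre relations. Thus $\phi[Y]\in K$, and $\chi(\phi[Y])$ is
obtained from $\chi([Y])$ by setting $t_{k,\im}=t_k$. It follows that
$\phi$ is a ring homomorphism. It commutes with $*$, and positivity of
the coefficients gives
\begin{equation}\label{eq:supp}
\supp\phi[Y]=\pi(\supp Y).
\end{equation}

\subsection{Unfolding of simple modules}
For a finite subset $J\subset\hI$, put
$\tf_{i,J}=\prod_{\im\in I_i\cap J}\tf_\im^{\,d_i}$. For each simple
$R$-module $X$, fix an expression
$X\simeq\tf_{i_1}\cdots\tf_{i_n}\one$, and define the simple $\hR$-module
\[
X_J=\tf_{i_1,J}\cdots\tf_{i_n,J}\one .
\]
The \emph{depth} of a vertex is its distance from $\hI\setminus J$ in the
Dynkin graph. The following is a local form of Kashiwara's similarity
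theorem \cite{Kas96}.

\begin{lemma}\label{lem:local}
There is an integer $r$, independent of $J$, such that $\str X_J$ agrees
with $\iota\str X$, and $\str(X_J)^*$ agrees with $\iota\str X^*$, at all
vertices of depth greater than $r$.
\end{lemma}

\begin{proof}
We use the Kashiwara embedding in the form of \cite[Section~2]{NZ97}. For
a simple module $Z$ with $\ba=\str Z^*$, set
$\sigma_k=a_k+\sum_{l>k}c_{j_k,j_l}a_l$. Then
$\varepsilon_i(Z)=\max\{\sigma_k\mid j_k=i\}$. The operator $\tf_i$ adds
$1$ to $a_k$ at the first $k$ attaining this maximum. If
$\varepsilon_i(Z)>0$, then $\te_i$ subtracts $1$ at the last such $k$.
The same rules hold upstairs.

For a simple $\hR$-module $Y$, write $Y\sim_sZ$ if $\str Y^*$ agrees with
$\iota\str Z^*$ at all vertices of depth greater than $s$. Assume this,
and let $\im\in I_i$ have depth greater than $s+1$. By \eqref{eq:cover}
and $d_jc_{j,i}=d_ic_{i,j}$, we have $\sigma_{k,\im}=d_i\sigma_k$. Hence
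\begin{equation}\label{eq:eps}
\varepsilon_\im(Y)=d_i\,\varepsilon_i(Z).
\end{equation}
Changing the entry $(k,\im)$ by $\pm1$ changes $\sigma_{k,\im}$ by
$\pm1$, changes $\sigma_{l,\im}$ by $\pm2$ for $l<k$, and fixes
$\sigma_{l,\im}$ for $l>k$. Distinct values of $\sigma_{k,\im}$ differ by
at least $d_i$. So the $d_i$ factors of $\tf_\im^{\,d_i}$ all act in the
block where $\tf_i$ acts on $Z$, and likewise for $\te_\im^{\,d_i}$ and
$\te_i$. Operators at other vertices of $I_i$ do not affect the numbers
$\sigma_{k,\im}$. Therefore
\begin{equation}\label{eq:sim}
\tf_{i,J}Y\sim_{s+1}\tf_iZ,\qquad
\Bigl(\prod_{\im\in I_i}\te_\im^{\max}\Bigr)Y\sim_{s+1}\te_i^{\max}Z .
\end{equation}

The first relation gives $X_J\sim_nX$, which is the assertion about
$(X_J)^*$. Choose $l$ such that $\str X$ vanishes after its $l$-th entry.
The second relation and \eqref{eq:eps} show that $\str X_J$ agrees with
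$\iota\str X$ in the first $l$ blocks, at depth greater than $n+l$. The
module $Y$ remaining after these $l$ blocks satisfies $Y\sim_{n+l}\one$,
so it involves no vertex of such depth. We may thus take $r=n+l$.
\end{proof}

For a cover of degree $m$, we take $J=\hI$ and write $\hX=X_{\hI}$. All
depths are then infinite, so
\begin{equation}\label{eq:hat}
\str\hX=\iota\str X,\qquad \widehat{X^*}\simeq(\hX)^* .
\end{equation}
In particular, $\hX$ does not depend on the expression chosen for $X$.

\subsection{The folding formulas}
An affreal $\hR$-module $\tM$ is called a \emph{lift} of an affreal
$R$-module $M$ if $\phi[\tM]=[M]$.

\begin{proposition}\label{prop:transfer}
Let $\tM$ be a lift of an affreal module $M$, and let $X$ be a simple
$R$-module.
\begin{enumerate}[{\rm(i)}]
\item Let $Y$ be a simple $\hR$-module such that $\str Y$ agrees with
$\iota\str X$ at every vertex equal or adjacent to a vertex of $\tM$.
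Then $\La(X,M)=\La(Y,\tM)$.
\item For all sufficiently large finite subsets $J\subset\hI$,
\[
\La(X,M)=\La(X_J,\tM),\qquad\La(M,X)=\La(\tM,X_J).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:char}, \eqref{eq:adj} and \eqref{eq:supp},
\[
\La(Y,\tM)=\max_{\bb\in\supp\tM}\omega(\str X,\pi\bb)
=v_X([M])=\La(X,M).
\]
This is (i). For (ii), use Lemma~\ref{lem:local} and apply (i) to
$(M,\tM,X,X_J)$ and to $(M^*,\tM^*,X^*,(X_J)^*)$.
\end{proof}

\begin{theorem}\label{thm:folding}
Consider a cover of degree $m$, and let $M$ be a simple $R$-module such
that $M$ and $\hM$ are affreal. Then $\phi[\hM]=[M]^m$. For every simple
$R$-module $X$,
\begin{gather*}
\La(\hM,\hX)=m\,\La(M,X),\qquad \La(\hX,\hM)=m\,\La(X,M),\\
\de(\hM,\hX)=m\,\de(M,X).
\end{gather*}
In particular, $M\circ X$ is simple if and only if $\hM\circ\hX$ is
simple.
\end{theorem}

\begin{proof}
Put $\ba=\str M$ and $f=\phi[\hM]-[M]^m$. By
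Proposition~\ref{prop:lower}\,(iii), the series $\chi([M]^m)$ has the
form
\begin{equation}\label{eq:form}
t^{m\ba}+\bigl(\text{terms $t^{\bb}$ with $\omega(\ba,\bb)<0$}\bigr).
\end{equation}
Apply the same proposition to $\hM$, whose string datum is $\iota\ba$.
Together with \eqref{eq:adj}, it gives $\omega(\ba,\pi\bb)<0$ for every
$\bb\in\supp\hM$ other than $\iota\ba$. Since $\pi\iota\ba=m\ba$, the
series $\chi(\phi[\hM])$ also has the form \eqref{eq:form}.

Suppose that $f\neq0$, and let $S$ be a simple module whose class occurs
in $f$. We have shown that $v_M(f)<0$, so Proposition~\ref{prop:indep}
gives $\La(M,S)<0$. By \eqref{eq:hat}, the same argument applies to $M^*$
and $f^*$, and gives $\La(S,M)=\La(M^*,S^*)<0$. This contradicts
$\de(M,S)\ge0$. Hence $f=0$.

Thus $\hM$ is a lift of $M^{\circ m}$. The formulas follow from
Proposition~\ref{prop:transfer}\,(ii) and (R4), and the last assertion
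follows from (R1).
\end{proof}

\subsection{Determinantial modules}
Consider an admissible folding, and let $w\mapsto\widehat w$ be the
embedding of Weyl groups given by $s_i\mapsto\prod_{\im\in I_i}s_\im$.
For a dominant weight $\lambda$, set
$\widehat\lambda=\sum_id_i\langle h_i,\lambda\rangle
\sum_{\im\in I_i}\varpi_\im$.

We recall three properties of the determinantial modules
$M(w\lambda,v\lambda)$, $v\le w$, from \cite[Section~4]{KKOP18}. Their
classes are the unipotent minors. For fixed $w$ and $v$, addition of
dominant weights corresponds to convolution. For reduced words
$w=s_{i_1}\cdots s_{i_l}$ and $v=s_{k_1}\cdots s_{k_r}$, one has
\begin{equation}\label{eq:det}
M(w\lambda,v\lambda)\simeq
\te_{k_1}^{*\max}\cdots\te_{k_r}^{*\max}\,
\tf_{i_1}^{\,n_1}\cdots\tf_{i_l}^{\,n_l}\one,
\end{equation}
where $n_a=\langle h_{i_a},s_{i_{a+1}}\cdots s_{i_l}\lambda\rangle$ and
$\te_k^*$ is the conjugate of $\te_k$ by $*$. These modules are affreal
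\cite[Theorem~3.26]{KKOP21}.

\begin{corollary}\label{cor:det}
For $M=M(w\lambda,v\lambda)$ we have
$\hM\simeq M(\widehat w\widehat\lambda,\widehat v\widehat\lambda)$, so
{\rm Theorem~\ref{thm:folding}} applies to $M$. If $\lambda=\varpi_j$ and
$M_\jm=M(\widehat w\varpi_\jm,\widehat v\varpi_\jm)$ with $\jm\in I_j$,
then
\begin{equation}\label{eq:detfold}
\La(X,M)=\La(\hX,M_\jm),\qquad\La(M,X)=\La(M_\jm,\hX)
\end{equation}
for every simple $R$-module $X$.
\end{corollary}

\begin{proof}
Induction on the length of $u$ gives
$\langle h_\im,\widehat u\widehat\lambda\rangle
=d_i\langle h_i,u\lambda\rangle$ for $\im\in I_i$. The first assertion
now follows from \eqref{eq:det}, \eqref{eq:sim} and \eqref{eq:hat}. For
$\lambda=\varpi_j$ it reads
\begin{equation}\label{eq:dethat}
\hM\simeq\Conv_{\jm\in I_j}M_\jm^{\circ d_j}.
\end{equation}
The diagram automorphisms permute the minors $[M_\jm]$ transitively, so
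$\phi[M_\jm]$ does not depend on $\jm$. Theorem~\ref{thm:folding} gives
$(\phi[M_\jm])^m=[M]^m$. Both $\chi(\phi[M_\jm])$ and $\chi([M])$ have
nonnegative coefficients, so they are equal. Thus $M_\jm$ is a lift of
$M$, and Proposition~\ref{prop:transfer} applies.
\end{proof}

Take $X=N=M(w'\varpi_i,v'\varpi_i)$ in \eqref{eq:detfold}, and expand
$\widehat N$ by \eqref{eq:dethat} and (R4). This gives Oh's formula
\eqref{eq:Oh}, with no relation required between $(w,v)$ and $(w',v')$.

\begin{example}
The datum of Example~\ref{ex:A22} is the folding of $D_4^{(1)}$ in which
$I_1$ consists of the four outer vertices, and $m=4$. Here
$M_\jm=L(0\jm)$, and the weight of $\hX$ is $-2$ times the null root of
$D_4^{(1)}$. We obtain $\de(L(0\jm),\hX)=2$ for each $\jm\in I_1$, and
$\de(\hM,\hX)=8$.
\end{example}

\section{Lifts of affreal modules}\label{sec:lift}

In this section $\kk$ is algebraically closed and every $d_i$ is
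invertible in $\kk$. The Cartan datum and the parameters of $R$ remain
arbitrary. We show that setting $z=1$ in an affinization produces a lift
to the unfurling of $R$.

\subsection{The unfurling}
Set $\hI=I\times\kk^\times$. For $i\ne j$, the binary form
$Q_{i,j}(u^{d_i},v^{d_j})$ is a nonzero constant times a product of
factors $u-\zeta v$ with $\zeta\in\kk^\times$. Hence, for $\im=(i,a)$ and
$\jm=(j,b)$, there is an integer $\hc_{\im,\jm}=\hc_{\jm,\im}\le0$ such
that
\begin{equation}\label{eq:unit}
Q_{i,j}\bigl(a(1+y)^{d_i},\,b(1+y')^{d_j}\bigr)\in
(y-y')^{-\hc_{\im,\jm}}\,\kk[[y,y']]^\times .
\end{equation}
Setting $y'=0$ shows that $-\hc_{\im,\jm}$ is the multiplicity of $a$ as
a root of $Q_{i,j}(u,b)$. Put $\hc_{\im,\jm}=2\delta_{\im,\jm}$ when
$i=j$. Then \eqref{eq:cover} holds, so $\hI$ is a cover.

Fix a total order on $I$. Let $\hR$ be the quiver Hecke algebra over
$\kk$ with parameters $(y-y')^{-\hc_{\im,\jm}}$ for
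$\pi(\im)<\pi(\jm)$, and $1$ for distinct vertices of one fiber. Its
polynomial generators are denoted by $y_k$. It is symmetric, so its real
simple modules are affreal. The group $\kk^\times$ acts on $\hI$ by
$\lambda(i,a)=(i,\lambda^{d_i}a)$ and preserves these parameters. We
write $\lambda Y$ for the translate of a module $Y$; thus
$\phi[\lambda Y]=\phi[Y]$.

The following equivalence is due to Webster \cite{Web}. We give the
argument in our coordinates.

\begin{lemma}\label{lem:unfurl}
The category of finite-dimensional ungraded $R$-modules on which all
$x_k$ are invertible is equivalent to the category of finite-dimensional
ungraded $\hR$-modules on which all $y_k$ are nilpotent. The equivalence
preserves underlying vector spaces, and
$e(\nu)=\sum_{\pi(\widehat\nu)=\nu}e(\widehat\nu)$.
\end{lemma}

\begin{proof}
By the faithful polynomial representation \cite{KL1,KL2,R08}, $R(\beta)$
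is the subalgebra of
$\bigl(\bigoplus_\nu\kk(x_1,\dots,x_n)e(\nu)\bigr)\rtimes\mathfrak S_n$
generated by the $e(\nu)$, the $x_k$, and the elements
\[
(x_k-x_{k+1})^{-1}(s_k-1)e(\nu),\qquad s_ke(\nu),\qquad
s_kQ_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu)
\]
for $\nu_k=\nu_{k+1}$, $\nu_k<\nu_{k+1}$ and $\nu_k>\nu_{k+1}$,
respectively. A central character with invertible $x_k$ is a multiset
$\widehat\beta$ in $\hI$ lying over $\beta$. Completing at it replaces
the polynomial part by
$\bigoplus_{\widehat\nu}\kk[[y_1,\dots,y_n]]e(\widehat\nu)$, where
$\widehat\nu$ runs over the words of weight $\widehat\beta$, and
$x_k=a_k(1+y_k)^{d_{\nu_k}}$ if $\widehat\nu_k=(\nu_k,a_k)$. This is a
change of formal coordinate because $d_{\nu_k}$ is invertible.

If $\nu_k=\nu_{k+1}$, then $x_k-x_{k+1}$ is a unit when $a_k\ne a_{k+1}$,
and is $y_k-y_{k+1}$ times a unit otherwise. In these two cases the first
generator may be replaced by $s_ke(\widehat\nu)$ and by
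$(y_k-y_{k+1})^{-1}(s_k-1)e(\widehat\nu)$, respectively. By
\eqref{eq:unit}, the polynomial $Q_{\nu_k,\nu_{k+1}}$ in the third
generator may be replaced by the corresponding parameter of $\hR$. The
resulting elements generate the completion of $\hR(\widehat\beta)$ at
$y=0$. So the two completions coincide.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $Y\in\hR\gmod$, and suppose that $\phi[Y]=[X]$ for a simple
$R$-module $X$. Then $Y$ is simple and $\pi\str Y=\str X$.
\end{lemma}

\begin{proof}
Let $V$ be a composition factor of $Y$, regarded as an ungraded
$R(\beta)$-module by Lemma~\ref{lem:unfurl}. The subspaces
$R(\beta)_{\le n}V$ form a finite filtration, since the grading of
$R(\beta)$ is bounded below. The associated graded space is a nonzero
graded $R(\beta)$-module of class $\phi[V]$. These classes add up to
$[X]$, so $Y$ has only one composition factor.

Suppose that $\bb\in\supp Y$ agrees with $\str Y$ in the first $k-1$
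blocks. Then $b_{k,\im}\le(\str Y)_{k,\im}$ for each $\im$, because we
may place $\im$ first in the $k$-th block. Thus $\pi\str Y$ is the
largest element of $\pi(\supp Y)=\supp X$.
\end{proof}

\subsection{Folding for all affreal modules}

\begin{theorem}\label{thm:lift}
Every affreal $R$-module $M$ has a lift $\tM$ to the unfurling. For every
simple $R$-module $X$ and all sufficiently large finite $J\subset\hI$,
\[
\La(X,M)=\La(X_J,\tM),\qquad\La(M,X)=\La(\tM,X_J).
\]
If $N$ is affreal and $\tN$ is a lift of $N$, then
\[
\La(N,M)=\sum_{\lambda\in\kk^\times}\La(\lambda\tN,\tM),\qquad
\de(N,M)=\sum_{\lambda\in\kk^\times}\de(\lambda\tN,\tM),
\]
and only finitely many terms are nonzero.
\end{theorem}

\begin{proof}
Let $\mathsf M$ be an affinization of $M$. Every $x_k$ is invertible on
$\mathsf M/(z-1)\mathsf M$, so Lemma~\ref{lem:unfurl} makes this space an
$\hR$-module. Its composition factors are gradable, being simple modules
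over finite-dimensional graded quotients of $\hR$. Let $\tM$ be their
direct sum. Each $e(\nu)\mathsf M$ is free over $\kk[z]$, and therefore
$\phi[\tM]=[M]$. By Lemma~\ref{lem:positive}, both $\tM$ and
$\tM\circ\tM$ are simple. Thus $\tM$ is a lift of $M$, and the first two
formulas follow from Proposition~\ref{prop:transfer}\,(ii).

Let $D$ be the finite set of vertices equal or adjacent to a vertex of
$\tM$. Only finitely many translates $\lambda\tN$ involve a vertex of
$D$. Let $T\subset\kk^\times$ be a finite set containing all these
$\lambda$, and let $Y$ be the convolution product of the $\lambda\tN$,
$\lambda\in T$. Since $\phi[Y]=[N^{\circ|T|}]$, the module $Y$ is simple,
and $\str Y=\sum_{\lambda\in T}\lambda\str\tN$.

The group $\kk^\times$ acts transitively on $I_i$, with stabilizers of
order $d_i$. As $\pi\str\tN=\str N$, the sequence $\str Y$ agrees with
$\iota\str N$ on $D$. Proposition~\ref{prop:transfer}\,(i) and (R4) give
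\[
\La(N,M)=\La(Y,\tM)=\sum_{\lambda\in T}\La(\lambda\tN,\tM).
\]
Since $T$ can be enlarged, all other terms vanish. The formula for $\de$
follows by exchanging $M$ and $N$ and using
$\La(\lambda\tM,\tN)=\La(\tM,\lambda^{-1}\tN)$.
\end{proof}

Finally, suppose that a finite subgroup $\Gamma\subset\kk^\times$, of
order $m$ divisible by every $d_i$, contains all roots of the polynomials
$Q_{i,j}(u^{d_i},1)$, $i\ne j$. Then
\[
\hI_\Gamma=\{(i,\gamma^{d_i})\mid i\in I,\ \gamma\in\Gamma\}
\]
is a union of connected components of $\hI$, and $\hI_\Gamma\to I$ is an
admissible folding of degree $m$. Such a group exists, in every Cartan
type, if $Q_{i,j}=u^{-c_{i,j}}+v^{-c_{j,i}}$ for adjacent $i,j$. It
exists for all parameters if $\kk=\overline{\F}_p$.

\begin{corollary}\label{cor:finite}
In each of the following cases, $\hM$ is affreal whenever $M$ is. Hence
the conclusions of {\rm Theorem~\ref{thm:folding}} hold for every affreal
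$M$ and every simple $X$.
\begin{enumerate}[{\rm(i)}]
\item The cover is $\hI_\Gamma$, with the parameters of the unfurling.
\item The cover is one of the finite-type foldings \eqref{eq:finite}, and
$R$ and $\hR$ are any quiver Hecke algebras of these types over $\kk$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The sets $\lambda\hI_\Gamma$, for $\lambda\in\kk^\times/\Gamma$,
partition $\hI$, and no edge joins two of them. A lift of $M$ is
therefore a convolution product
$\lambda_1Y_1\circ\cdots\circ\lambda_rY_r$, where the $Y_s$ involve only
vertices of $\hI_\Gamma$. Set $Y=Y_1\circ\cdots\circ Y_r$ and
$Z=\Conv_{\gamma\in\Gamma}\gamma Y$. Then $\phi[Y]=[M]$ and
$\phi[Z]=[M^{\circ m}]$. By Lemma~\ref{lem:positive}, the modules $Y$,
$Z$ and $Z\circ Z$ are simple, and $\pi\str Y=\str M$. The stabilizer in
$\Gamma$ of a vertex over $i$ has order $d_i$, so
\[
\str Z=\sum_{\gamma\in\Gamma}\gamma\str Y=\iota\str M .
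\]
Thus $\hM\simeq Z$ is real, and hence affreal.

(ii) In finite type, $Q_{i,j}$ is a combination of $u^{-c_{i,j}}$ and
$v^{-c_{j,i}}$, and the Dynkin graph is a tree. Rescaling the generators
therefore identifies the algebras for any two choices of parameters,
compatibly with convolution (cf.\ \cite{KL2}). So we may assume that
$Q_{i,j}=\pm(u^{-c_{i,j}}-v^{-c_{j,i}})$ for adjacent $i,j$. Let $\Gamma$
be the group of order $m=\max_id_i$. A vertex $(i,a)$ of $\hI_\Gamma$ is
then joined to $(j,b)$ by a single edge exactly when $i$ and $j$ are
adjacent and $a^{-c_{i,j}}=b^{-c_{j,i}}$. This is the cover in
\eqref{eq:finite}. Rescaling the generators of $\hR$ as well, we are in
case (i).
\end{proof}

\end{document}
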